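\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\IHaff}{\mathsf{IH}^{+}}
\newcommand{\IHpoly}{\mathsf{IH}^{+}_{\geq}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lin}[1]{#1^{\mathrm{lin}}}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title{Finite Axiomatisations of Piecewise-Linear Algebra and Its Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Graphical Piecewise-Linear Algebra is a complete calculus for finite unions of polyhedra, whose terms are formal unions of string diagrams. We show that completeness does not need the unions: it suffices to add an ideal diode and five axioms to Graphical Polyhedral Algebra.

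We then determine all the props between affine and piecewise-linear relations that admit a completeness theorem of this kind. Over any ordered field, exactly fourteen have a finite axiomatisation. They include every prop between polyhedral and piecewise-linear relations. There are exactly five of the latter, which answers a question of Boisseau and Piedeleu.
\keywords{string diagrams \and piecewise-linear \and prop \and finite axiomatisation \and regular logic}
\end{abstract}

\section{Introduction}

A diagrammatic calculus is most useful when every true statement can be reached by local rewriting, that is, by repeatedly replacing one small pattern with another. Graphical linear algebra has this property~\cite{IH}, and so do its extensions to affine~\cite{GAA} and polyhedral relations~\cite{DPA}. In each case finitely many axioms, some with scalar parameters, prove everything that is true.

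Boisseau and Piedeleu~\cite{BP} extended the family to piecewise-linear (pl) relations, the finite unions of polyhedra; see also~\cite{thesis}. Their completeness theorem uses a larger notion of theory, in which terms are finite unions of diagrams. Tape diagrams~\cite{tapes} later gave these unions a graphical notation, while keeping them primitive. It is shown in~\cite{BP} that a diode generates all pl relations. It is also observed there that an ordinary theory could be built on an infinite family of union generators, but none is given. The authors ask whether there are props strictly between polyhedral and pl relations, and in particular which prop is generated by polyhedra and $\{0,1\}$. A calculus with unions cannot present such a prop, since unions of polyhedra already give everything.

In this paper we settle the completeness problem, without unions, for every prop between affine and pl relations, over any ordered field.
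\begin{itemize}
\item The prop of pl relations is presented by polyhedral algebra, one generator and five axioms, besides the structural laws that every relation obeys (\cref{thm:diode}).
\item Exactly five props lie between polyhedral and pl relations, both ends included, and they form a chain (\cref{thm:class}). Each has a finite axiomatisation. For polyhedra with $\{0,1\}$, three axioms suffice (\cref{thm:binary}).
\item Exactly fourteen props between affine and pl relations have a finite axiomatisation (\cref{thm:main}). For all the others, every complete theory has axioms of unbounded size. One of these others is generated by affine relations and $\{0,1\}$.
\end{itemize}

Parts of the picture are known in other fields. The sets definable by polyhedra and binary variables were described by Jeroslow and Lowe~\cite{JL}, so our description of that prop is theirs. Basu, Ryan and Sankaranarayanan~\cite{BRS} showed that complementarity constraints define all finite unions of polyhedra. Expansions of a real vector space have been classified under coarser notions of definability: first-order in~\cite{MPP,AP}, and infinitary primitive positive, for convex sets, in~\cite{Meyer}. Jonsson and Thapper~\cite{JT} classified semilinear constraint languages by complexity, and we borrow their division according to whether a bounded set with more than one point is definable. Identities between pl \emph{functions} are governed by vector lattices~\cite{Baker,Beynon}; see~\cite{ZB} for a recent treatment of ReLU networks through many-valued logic. Relations also require existential witnesses, which need not be continuous. We construct these by adapting the sheaf representations of lattice-ordered groups and the associated patching arguments~\cite{Keimel,BW}.

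A word on notation: we write diagrams as formulas of regular logic. Our proofs concern the models of a theory, for which formulas are the more convenient of the two equivalent notations.

\paragraph{Outline.} \cref{sec:prelim} fixes the background and \cref{sec:local} introduces our tool for proving completeness. In \cref{sec:diode} we apply it to pl relations. \cref{sec:class} classifies the props that contain $\{0,1\}$ or $[0,1]$, and \cref{sec:positive} axiomatises all but one of them. \cref{sec:negative} shows that, apart from affine relations, no further prop has a finite axiomatisation.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is an ordered field, not necessarily Archimedean, and $r,r',r''$ denote positive scalars. The linear part of an affine form $\ell$ is $\lin\ell$.

\subsection{Props of Relations}

Let $\Aff\subset\Poly\subset\PL$ be the props whose arrows $n\to m$ are, respectively, the affine subspaces, the closed polyhedra and the finite unions of closed polyhedra in $\K^n\times\K^m$. The empty set belongs to all three. We call a prop $\C$ \emph{intermediate} if $\Aff\subseteq\C\subseteq\PL$.

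By bending wires we regard $\C$ as a family of subsets of the spaces $\K^n$. It is closed under products, intersections, affine images and affine preimages, and hence under Minkowski sums. We write $\gen\Gamma$ for the prop generated by $\Aff$ and a set $\Gamma$ of relations. Six \emph{test relations} will be central:
\begin{align*}
B&=\{0,1\}, & I&=[0,1], & H&=[0,\infty),\\
S&=\{0\}\cup[1,\infty), & T&=\{x : |x|\geq1\}, & X&=\{(x,y): x=0\text{ or }y=0\}.
\end{align*}
We also put $O=\{0\}$. A set is \emph{bounded} if it lies in some $[-r,r]^n$, and \emph{cobounded} if its complement is bounded. A \emph{line section} of $R$ is a set $\{t: x+tv\in R\}$. We write $\rec R$ for the set of $v$ such that $R$ contains a ray $\{x+tv:t\geq0\}$.

We use Fourier--Motzkin elimination, Farkas' lemma and the Minkowski--Weyl theorem, all of which hold over $\K$. In particular, a nonempty polyhedron $P$ equals $Q+\rec P$ for some polytope $Q$, and $\rec(\pi P)=\pi(\rec P)$ for linear $\pi$.

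A \emph{cell} of a finite family of affine forms is a nonempty set $\sigma$ obtained by prescribing the sign ($+$, $0$ or $-$) of each form. Its closure $\bar\sigma$ is a polyhedron, and $\sigma+\rec\bar\sigma=\sigma$. Every pl set is a union of cells of a suitable family.

\subsection{Theories and Their Models}

Let $\Gamma$ be a finite set of nonempty relations. We add to the signature of affine algebra one generator $G\colon n\to0$ for each $n$-ary $G\in\Gamma$. Diagrams then correspond to \emph{formulas}, built with $\top$, $\wedge$ and $\exists$ from atoms $G(\ell_1,\dots,\ell_n)$ and $\ell=0$, where the $\ell$'s are affine forms. We also write $\ell=0$ as $O(\ell)$. An inequality between diagrams is a \emph{sequent} $\varphi\vdash\psi$, and it is \emph{valid} if it is true in $\K$.

Every theory tacitly includes the \emph{structural axioms}. These are the axioms of affine algebra $\IHaff$, in the ordered form of~\cite{BP}, together with $G\subseteq\mathit{discard}$ and $G\subseteq\mathit{copy};(G\oplus G)$ for each $G\in\Gamma$. They make the diagrams a cartesian bicategory. Their set-theoretic models, which we call \emph{structures}, are the $\K$-vector spaces $V$ with an element $1$, nonzero unless $V=0$, and with a subset $G^V\subseteq V^n$ for each generator. We use the completeness of regular logic in the following form.

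\begin{proposition}[{\cite{GCQ,FS}, \cite[D1.5]{Elephant}}]\label{prop:models}
A sequent is derivable from a theory if and only if it holds in every structure that satisfies the theory.
\end{proposition}

Call a structure \emph{correct} if it satisfies every valid sequent. A sound theory is thus complete exactly when all its models are correct. It suffices to check sequents $\varphi(x)\vdash\exists y.\,\psi(x,y)$ in which $\varphi$ and $\psi$ are conjunctions of atoms. The theories that we prove complete all show that each generator is inhabited, so their zero model is correct and we shall ignore it.

The theory $\IHpoly$ is complete for $\Gamma=\{H\}$~\cite{DPA}, where $x\geq y$ stands for $H(x-y)$. Like $\IHaff$, it has finitely many axioms only up to the choice of scalars. We allow the same freedom.

\begin{definition}
The \emph{size} of a sequent is its number of variables plus its number of atoms. A prop is \emph{finitely axiomatisable} if it is $\gen\Gamma$ for a finite $\Gamma$ that has a sound and complete theory whose axioms have bounded size.
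\end{definition}

The choice of $\Gamma$ does not matter. If $\Gamma'$ generates the same prop, translate the axioms from $\Gamma$ to $\Gamma'$, and add that each $G\in\Gamma'$ is equivalent to its translation to $\Gamma$ and back.

\subsection{Ordered Vector Spaces}

An \emph{ordered space} is a $\K$-vector space $V$, partially ordered by a pointed convex cone $V^+$, with an element $1>0$. An element $x$ is \emph{limited} if $-r\leq x\leq r$ for some $r$. The space has \emph{interpolation} if, whenever $x_1,x_2\leq y_1,y_2$, some $z$ satisfies $x_1,x_2\leq z\leq y_1,y_2$.

The first-order theory of totally ordered spaces is complete and eliminates quantifiers~\cite[Ch.~1, \S7]{vdD}. We call this fact \emph{transfer}. It implies that pl relations have a meaning in every totally ordered space, that valid sequents hold there, and that inclusions between such spaces are elementary.

\begin{lemma}\label{lem:fm}
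A directed ordered space with interpolation is correct for $\{H\}$.
\end{lemma}
\begin{proof}
Finitely many lower and upper bounds can be met by one element as soon as each lower bound is below each upper bound. So Fourier--Motzkin elimination is sound, and reduces a valid sequent to a valid implication between systems of inequalities. By Farkas' lemma, either the premises combine to give $-1\geq0$, or each conclusion is a non-negative combination of the premises and $1\geq0$. \qed
\end{proof}

\begin{lemma}\label{lem:lex}
Let $V$ be a vector space with a pointed convex cone $V^+$. Let $W\ni1$ be a subspace that is \emph{order-convex}: $0\leq x\leq w\in W$ implies $x\in W$. Let $f$ be a positive linear map from $W$ onto a totally ordered space $F_0$ of limited elements, with $f(1)=1$. Then $f$ extends to a positive linear map $h$ from $V$ onto a totally ordered space, such that $h(x)$ is limited exactly when $x\in W$.
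\end{lemma}
\begin{proof}
The image of $V^+$ in $V/W$ is pointed, so by Zorn's lemma it extends to a total order. Order $V/W\times F_0$ lexicographically, choose a linear projection $\pi\colon V\to W$, and put $h(x)=(x+W,f(\pi x))$. \qed
\end{proof}

\section{Local Systems}\label{sec:local}

Without unions we cannot state that the order is total. We shall instead map a model onto many totally ordered spaces, find a witness in each, and patch the witnesses together. In the weaker languages, only the elements of a subspace can be patched.

Let $V$ be a structure and $A\ni1$ a subspace. If $A=V$, every tuple is \emph{admissible} for every relation. We use proper subspaces only when $\Gamma\subseteq\{B,I,H,S,T\}$. In that case $x$ is admissible for $O$, $B$ and $I$ if $x\in A$, for $H$ and $S$ if $x\in A+H^V$, and for $T$ always.

\begin{definition}
A \emph{local system} on $V$ over $A$ consists of a nonempty Stone space $\Omega$ and, for each $p\in\Omega$, a linear map $h_p$ from $V$ onto a totally ordered space $F_p$, with $h_p(1)=1$, such that:
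\begin{description}
\item[(L1)] each $h_p$ preserves the generators;
\item[(L2)] if $G\in\Gamma\cup\{O\}$ and $x$ is admissible for $G$, then $\{p: h_p(x)\in G\}$ is open, and $G(x)$ holds in $V$ if this set is all of $\Omega$;
\item[(L3)] for each $z\in A$ and each clopen set, some $u\in A$ has $h_p(u)=h_p(z)$ on that set and $h_p(u)=0$ off it.
\end{description}
\end{definition}

\begin{lemma}\label{lem:glue}
Let $V$ have a local system over $A$, and let $\psi(a,b)$ be a conjunction of atoms with admissible arguments. Suppose that for each $p$ there is a tuple $z_p$ in $A$ such that $\psi(h_pa,h_p(b+z_p))$ holds. Then $\exists y.\,\psi(a,y)$ holds in $V$. In particular, if $A=V$ then $V$ is correct.
\end{lemma}
\begin{proof}
Adding elements of $A$ to $b$ preserves admissibility. So by (L2), each $z_p$ works on a neighbourhood of $p$. By compactness there is a finite clopen partition of $\Omega$ such that one $z_p$ works on each part. By (L3), a single tuple $z$ in $A$ works everywhere, and (L2) gives $\psi(a,b+z)$.

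Now let $A=V$, let $\varphi\vdash\exists y.\,\psi$ be valid, and suppose that $\varphi(a)$ holds. By (L1) and transfer, $\psi(h_pa,y)$ has a solution in $F_p=h_p(V)$. Apply the first part with $b=0$. \qed
\end{proof}

\section{A Union-Free Theory of Piecewise-Linear Relations}\label{sec:diode}

\subsection{Syntax and Semantics}

We add to polyhedral algebra the relation
\[L=\{(x,y): x\geq0,\ y\geq0,\ xy=0\},\]
which is, up to sign, the characteristic of an ideal diode. It is shown in~\cite{BP} that $\gen{H,L}=\PL$.

\subsection{Equational Theory}

Our theory consists of $\IHpoly$ and the following axioms.
\begin{align}
L(x,y)&\vdash x\geq0\wedge y\geq0 \tag{D1}\\
L(x,y)\wedge z\leq x\wedge z\leq y&\vdash z\leq0 \tag{D2}\\
\top&\vdash\exists x,y.\ L(x,y)\wedge z=x-y \tag{D3}\\
L(x,1)&\vdash x\leq0 \tag{D4}\\
L(x,y)\wedge z\geq0&\vdash\exists u,v.\ z=u+v\wedge L(u,v)\wedge L(x,v)\wedge L(u,y) \tag{D5}
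\end{align}
The first four are clearly valid. For (D5), take $(u,v)=(z,0)$ if $y=0$, and $(u,v)=(0,z)$ otherwise.

\begin{remark}
Axiom (D5) replaces case analysis, and it cannot be dropped. For $\K=\mathbb R$, the continuous functions on $[-1,1]$ satisfy all the other axioms. They violate (D5) at $x=\max(t,0)$, $y=\max(-t,0)$, $z=1$.
\end{remark}

\subsection{Completeness Theorem}

In a vector lattice we write $x\perp y$ for $\inf(|x|,|y|)=0$. Recall that the lattice is distributive, and that $\{x:x\perp y\}$ is an \emph{ideal}: a subspace that contains $x'$ whenever it contains $x$ and $|x'|\leq|x|$. Quotients by ideals are vector lattices. The \emph{components}, those $e$ with $\inf(e,1-e)=0$, form a Boolean algebra.

\begin{theorem}[Completeness]\label{thm:diode}
The theory $\IHpoly$ with \textup{(D1)--(D5)} derives every valid inclusion between diagrams over $\{H,L\}$.
\end{theorem}
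\begin{proof}
Let $V\neq0$ be a model. It is an ordered space. By (D1) and (D2), $L(x,y)$ implies $\inf(x,y)=0$. If $z=x-y$ is as in (D3), then $\inf(z,0)=-y$. So $V$ is a vector lattice and $(x,y)=(z^+,z^-)$. Conversely, $\inf(x,y)=0$ forces $(x,y)=(z^+,z^-)$ for $z=x-y$. Hence $L(x,y)$ holds exactly when $\inf(x,y)=0$.

Let $\Omega$ be the space of ultrafilters of the algebra of components. For $p\in\Omega$, put
\[N_p=\{x: x\perp e\text{ for some }e\in p\}.\]
This is an ideal that does not contain $1$. Let $h_p\colon V\to F_p$ be the quotient map. Applying (D5) to $(x^+,x^-,1)$ gives a component $e$ with $x^+\perp1-e$ and $x^-\perp e$. So $x^+$ or $x^-$ lies in $N_p$, and $F_p$ is totally ordered.

Each atom says that a lattice term vanishes, namely $x$, $x^-$ or $\inf(x,y)$. This proves (L1) and reduces (L2) to the case of $O$. The set $\{p:x\in N_p\}$ is open by definition. If it is all of $\Omega$, then by compactness $x\perp e_i$ for finitely many components with join $1$. Then $x\perp1$, and $x=0$ by (D4).

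For (L3) we may assume $z\geq0$, by linearity. Given a component $e$, apply (D5) to $(e,1-e,z)$. We get $z=u+v$ with $v\perp e$ and $u\perp1-e$, so $u$ is as required. By \cref{lem:glue}, $V$ is correct. \qed
\end{proof}

\section{Generating the Intermediate Props}\label{sec:class}

Let $\C$ be an intermediate prop. We show that if $\C$ contains $B$ or $I$, then it is generated by the test relations that it contains.

\subsection{The Test Relations}

\begin{lemma}\label{lem:unary}
Let $U\in\C$ be a subset of $\K$.
\begin{enumerate}
\item[(a)] If $U$ is finite with at least two points, then $B\in\C$.
\item[(b)] If $U$ is bounded and infinite, then $I\in\C$.
\item[(c)] If $U$ is neither bounded nor cobounded, then $H\in\C$.
\item[(d)] If $U\neq\K$ is cobounded and $B\in\C$, then $T\in\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Below, $\varepsilon>0$ is sufficiently small. For (a), let $a,b$ be the two least points of $U$. Then $U\cap(a+b-U)=\{a,b\}$.

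For (b) and (c), first remove the isolated points by passing to $U\cap(U+\varepsilon)$. In (b), translate so that $\min U=0$. Then $U\cap(\varepsilon-U)=[0,\varepsilon]$. In (c), reflect and translate so that $\min U=0$. Then $U+rU=H$ for large $r$.

For (d), let $a$ and $b$ be the infimum and supremum of $\K\setminus U$. The complement of $U+\{0,b-a-\varepsilon\}$ is $(b-\varepsilon,b)$. \qed
\end{proof}

The \emph{guard} of a relation $R$ is
\[R^?=\{(x,e): e=0,\text{ or }e=1\text{ and }x\in R\}.\]
The union of $R_1,\dots,R_m$ is defined by $\exists e.\ \sum_i e_i=1\wedge\bigwedge_i R_i^?(x,e_i)$. In particular $X\in\gen{O^?}$.

\begin{lemma}\label{lem:build}
\begin{enumerate}
\item[(a)] If $X\in\C$, then $\C$ is closed under guards and finite unions.
\item[(b)] Polytopes lie in $\gen I$, finite sets in $\gen B$, and bounded pl sets in $\gen{I,B}$.
\item[(c)] The guard $T^?$ and all cobounded pl sets lie in $\gen{B,T}$.
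\item[(d)] Let $P$ be a polyhedron with $\rec P$ pointed. If $R\subseteq P$ is pl and $P\setminus R$ is bounded, then $R\in\gen{H,S}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The formula $X(e,1-e)$ defines $B$. The guard of a nonempty $R$ is defined by $B(e)\wedge\exists z.\,R(z)\wedge\bigwedge_iX(e,z_i-x_i)$, and the guard of $\emptyset$ is affine.

(b) The union of the polytopes $\mathrm{conv}\{v_{ij}\}_j$ consists of the sums $\sum\mu_{ij}v_{ij}$ with $\mu_{ij}\in I$, $\sum_j\mu_{ij}\in B$ and $\sum_{i,j}\mu_{ij}=1$. For one polytope the $B$-constraint is redundant. For a finite set the $I$-constraints are.

(c) The guard $T^?(x,e)$ says that there are $f,g$ with $e,f,g\in B$, $e+f+g=1$ and $T(x+f-g)$. The complement of a cobounded pl set is, by distributivity, a finite union of bounded sets $\{\ell_1<0,\dots,\ell_m<0\}$. For large $r$, the complement of such a set is $\bigcup_i\{x: T(1+\ell_i(x)/r)\}$, which is definable from $T^?$.

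(d) Write $P=Q+C$, with $Q$ a polytope and $C=\rec P$. Choose a linear form $\lambda$ that is positive on $C\setminus\{0\}$, scaled so that $|\lambda|<\frac12$ on $Q$ and on $P\setminus R$. Then
\[R=\bigl(R\cap\{\lambda\leq\tfrac32\}\bigr)+\{c\in C:\lambda(c)\in S\}.\]
Indeed, a sum on the right with $c\neq0$ lies in $P$ and has $\lambda>\frac12$, so it lies in $R$. Conversely, let $x=q+c\in R$ with $\lambda(x)>\frac32$. The point $q'$ of the segment $[q,x]$ with $\lambda(q')=\frac12$ lies in $R$, and $x-q'\in C$ has $\lambda>1$. Finally, the first summand is bounded, so (b) applies because $B=S\cap I$. \qed
\end{proof}

We obtain the following implications between test relations belonging to $\C$:
\begin{equation}\label{eq:imp}
H\Rightarrow I,\quad S\Rightarrow H,B,\quad X\Rightarrow B,\quad I,T\Rightarrow B,\quad H,T\Rightarrow S,\quad H,X\Rightarrow T.
\end{equation}
The fourth and fifth come from intersecting with $T(2x-1)$.

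\subsection{Recessive Relations}

\begin{definition}
A pl set $R$ is \emph{recessive} if, for all $x\in R$ and $v\in\rec R$, we have $x+tv\in R$ for all sufficiently large $t$.
\end{definition}

Let $\varphi=\bigwedge_iG_i(\ell_i)$ with each $G_i\in\{O,B,I,H,S,T\}$. Define a polyhedron and a polyhedral cone by
\[P_\varphi=\{x:\ell_i(x)\in\mathrm{conv}\,G_i\text{ for all }i\},\qquad C_\varphi=\{v:\lin{\ell_i}(v)\in\rec G_i\text{ for all }i\}.\]

\begin{lemma}\label{lem:cone}
If $\varphi$ is satisfiable, the image $R$ of its solution set under a linear map $\pi$ is recessive, and $\rec R=\pi C_\varphi$.
\end{lemma}
\begin{proof}
If $x$ is a solution and $v\in C_\varphi$, then $x+tv$ satisfies each atom for large $t$. On the other hand, $\rec R\subseteq\rec(\pi P_\varphi)=\pi C_\varphi$. \qed
\end{proof}

\begin{lemma}\label{lem:cross}
If $B\in\C$ and some $R\in\C$ is not recessive, then $X\in\C$.
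\end{lemma}
\begin{proof}
There are $x,y\in R$ and $v$ such that $y+tv\in R$ for all $t\geq0$, while $x+tv\notin R$ for large $t$. Moving $x$ to the last point of $R$ on its ray, we may assume the latter for all $t>0$. Consider
\[J(e,t)\iff B(e)\wedge R(y+e(x-y)+tv).\]
Its fibre $J_0$ over $e=0$ contains $H$, and its fibre $J_1$ has maximum $0$. If $H\in\C$, intersect $J$ with $t\geq0$. Otherwise $J_0$ is cobounded by \cref{lem:unary}(c), and we intersect $J$ with $J(e,-t)$. In both cases we now have $J_1=\{0\}$ and $J_0-J_0=\K$. So $\exists s.\,J(e,s)\wedge J(e,s+t)$ defines $O^?(t,e)$. \qed
\end{proof}

\begin{lemma}\label{lem:holes}
Let $R$ be nonempty and recessive. Then $C=\rec R$ is a convex polyhedral cone, and $R$ lies in a polyhedron $P$ with $\rec P=C$. Moreover, $P\setminus R$ is a finite union of cells $\sigma$, each of which is bounded modulo a subspace $M_\sigma$ and disjoint from $R+M_\sigma$.
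\end{lemma}
\begin{proof}
Write $R=\bigcup_i(Q_i+C_i)$ with nonempty polytopes $Q_i$ and polyhedral cones $C_i$. Then $C=\bigcup_iC_i$. Let $v,w\in C$ and $x\in R$. The pl set $\{(t,s):x+tv+sw\in R\}$ contains an upward ray above every large $t$. One of its polyhedra does so for arbitrarily large $t$, so its recession cone contains $(0,1)$ and some $(1,s)$. Hence $v+rw\in C$ for large $r$. Thus $C$ meets every open segment with ends in $C$. Being pl, it is convex, and therefore polyhedral. Put $P=\mathrm{conv}(\bigcup_iQ_i)+C$.

Choose forms for which $P$ and $R$ are unions of cells. For a cell $\sigma\subseteq P\setminus R$, put $D=\rec\bar\sigma\subseteq C$ and $M_\sigma=D-D$. Then $\sigma$ is bounded modulo $M_\sigma$. Suppose that $x=q+d-d'\in R$ with $q\in\sigma$ and $d,d'\in D$. Then $x+td'\in\sigma$ for all $t\geq1$, which contradicts recessiveness. \qed
\end{proof}

Let $\pi_\sigma$ be the quotient by $M_\sigma$. Let $R_\sigma$ be the union of $\pi_\sigma R$ with the complement of an open cube containing $\pi_\sigma\sigma$. Since $R\subseteq R+C\subseteq P$, we have
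\begin{equation}\label{eq:holes}
R=(R+C)\cap\bigcap_\sigma\pi_\sigma^{-1}(R_\sigma).
\end{equation}
Each $R_\sigma$ is cobounded, so \cref{lem:build}(c) gives the following.

\begin{corollary}\label{cor:holes}
A recessive set $R$ lies in $\gen{R+\rec R,\,B,\,T}$.
\end{corollary}

\subsection{Unions Without a Half-Line}

\begin{lemma}\label{lem:symmetric}
If $X\in\C$ and $H\notin\C$, then $\C$ is generated by the set $\Gamma$ of test relations that it contains.
\end{lemma}
\begin{proof}
Write $R\in\C$ as a union of cells. For a cell $\tau$ and a vector $v$, let $v\circ\tau$ be the cell containing $x+tv$ for $x\in\tau$ and large $t$. This is the usual product of sign vectors: a form $\ell$ has the sign of $\lin\ell(v)$ if that is nonzero, and its sign on $\tau$ otherwise. For small $\varepsilon>0$,
\begin{equation}\label{eq:flip}
w\circ(u\circ\tau)=(w+\varepsilon u)\circ\tau,\qquad v\circ\tau\subseteq R\iff(-v)\circ\tau\subseteq R.
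\end{equation}
The second statement holds by \cref{lem:unary}(c).

Fix a cell $\sigma\subseteq R$. By \cref{lem:build}(a), it suffices to find a member of $\gen\Gamma$ between $\sigma$ and $R$. Let $M$ be the span of $\rec\bar\sigma$ if $I\in\C$, and the direction space of the affine hull of $\sigma$ otherwise. Then $\bar\sigma+M\in\gen\Gamma$, since it is a polytope plus a subspace in the first case and affine in the second. We claim that
\[v\circ\sigma\subseteq R\quad\text{for all }v\in M.\]

If $I\notin\C$, the line section through a point of $\sigma$ in direction $v$ is infinite. By \cref{lem:unary} it is cobounded, which proves the claim.

If $I\in\C$, let $c$ be the sum of a set of generators of $\rec\bar\sigma$. Then $c\circ\sigma=\sigma$, and $\lin\ell(c)\neq0$ for each of our forms that is nonconstant along $M$. Put $u=v-c$ and $w_s=c+su$, and call $s$ \emph{good} if $w_s\circ\sigma\subseteq R$. All $s$ near $0$ are good, and the cell $w_s\circ\sigma$ changes at only finitely many $s$. For any $s$ and small $\varepsilon$,
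\[w_{s+\varepsilon}\circ\sigma=w_s\circ(u\circ\sigma),\qquad(-w_s)\circ(u\circ\sigma)=(-w_{s-\varepsilon})\circ\sigma.\]
Using~\eqref{eq:flip} twice, $s+\varepsilon$ is good exactly when $s-\varepsilon$ is. So all but finitely many $s$ are good. Since $w_{1-\varepsilon}\circ\sigma=v\circ(c\circ\sigma)=v\circ\sigma$, the claim follows.

If $T\notin\C$, the claim and \cref{lem:unary}(d) give $\sigma+M\subseteq R$. As $R$ is closed, $\bar\sigma+M$ is the required set. If $T\in\C$, take
\[R'=(\bar\sigma+M)\cap\bigcup_{v\in M}\overline{v\circ\sigma}.\]
This pl set lies between $\bar\sigma$ and $R$. If $x\in\overline{v\circ\sigma}$ and $w\in M$, then $x+tw\in\overline{w\circ(v\circ\sigma)}$ for large $t$. So $R'$ is recessive, with $\rec R'=M$ and $R'+M=\bar\sigma+M$. By \cref{cor:holes}, $R'\in\gen\Gamma$. \qed
\end{proof}

\subsection{Classification Theorem}

\begin{theorem}\label{thm:class}
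The intermediate props that contain $B$ or $I$ are the following, and they are pairwise distinct.
\[
\begin{array}{l@{\qquad}l}
\text{without }I\colon & \gen B,\ \gen{B,T},\ \gen X,\ \gen{X,T};\\[2pt]
\text{with }I\text{, without }H\colon & \gen I,\ \gen{I,B},\ \gen{I,T},\ \gen{I,X},\ \gen{I,X,T};\\[2pt]
\text{with }H\colon & \gen H\subset\gen{H,B}\subset\gen{H,S}\subset\gen{H,T}\subset\gen{H,X}.
\end{array}
\]
The last row lists all the props between $\Poly=\gen H$ and $\PL=\gen{H,X}$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the set of test relations in $\C$. By~\eqref{eq:imp}, $\gen\Gamma$ is in the list. We show that each nonempty $R\in\C$ lies in $\gen\Gamma$. Put $C=\rec R$. If $H\notin\Gamma$, then $C=-C$ by \cref{lem:unary}(c).

If $X\in\Gamma$, use \cref{lem:build}(a) when $H\in\Gamma$ and \cref{lem:symmetric} otherwise.

If $B\notin\Gamma$, then $I\in\Gamma$. A gap in a line section would give $B$, so $R$ is convex, and hence a polyhedron. Either $H\in\Gamma$, or $R$ is a polytope plus a subspace. In both cases $R\in\gen\Gamma$.

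Now let $B\in\Gamma$ and $X\notin\Gamma$. By \cref{lem:cross,lem:holes}, $R$ is recessive and $C$ is convex. The set $R+C$ is the sum of $C$ and a bounded pl set, so it lies in $\gen\Gamma$ if $I\in\Gamma$. If $I\notin\Gamma$, the image of $R$ modulo the subspace $C$ is a bounded member of $\C$. It is finite by \cref{lem:unary}(b), so again $R+C\in\gen\Gamma$. There are three cases.
\begin{itemize}
\item If $T\in\Gamma$, apply \cref{cor:holes}.
\item If $S,T\notin\Gamma$, then $R=R+C$. To see this, take the line section through $x\in R$ in a direction $v\in C$. Without $H$ it is cobounded, and so equals $\K$ by \cref{lem:unary}(d). With $H$, it contains $0$ and all large $t$, and its last gap to the right of $0$ would give $S$.
\item If $S\in\Gamma$ and $T\notin\Gamma$, put $M'_\sigma=(C+M_\sigma)\cap-(C+M_\sigma)$. The nonempty line sections of $R+M_\sigma$ in directions from $M'_\sigma$ are cobounded, and so equal $\K$. Thus $R+M'_\sigma=R+M_\sigma$, and we may use $M'_\sigma$ in place of $M_\sigma$ in~\eqref{eq:holes}. Then $\rec(\pi_\sigma P)$ is pointed. Replace $R_\sigma$ by $R_\sigma\cap\pi_\sigma P$ and apply \cref{lem:build}(d).
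\end{itemize}

It remains to separate the props. Those listed without $X$ consist of recessive sets by \cref{lem:cone}, so they omit $X$. The props $\gen I$ and $\gen H$ consist of convex sets, so they omit $B$.

In the first two rows, expand each $X$-atom and $B$-atom as a disjunction of equations. A definable $U\subseteq\K$ becomes a finite union of sets as in \cref{lem:cone}, where each $C_\varphi$ is a subspace. So $U$ is bounded or cobounded, which excludes $H$. If there are no $T$-atoms, solution sets are invariant under $C_\varphi$, so $U$ is bounded or equal to $\K$; this excludes $T$. If there are no $I$-atoms, each $P_\varphi$ is affine, so a bounded $U$ is finite; this excludes $I$.

Over $\{H,B\}$, solution sets are closed under adding $C_\varphi$. So $U+\rec U=U$, which excludes $S$. Over $\{H,S\}$, let $x$ be a solution and $c$ the sum of a set of generators of $C_\varphi$. For large $t$, all of $x+tc+C_\varphi$ consists of solutions. So a nonempty $U$ contains a translate of $\rec U$, which excludes $T$. \qed
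\end{proof}

\begin{remark}
These arguments also show that $\gen{H,T}$ is the prop of all recessive sets, and that $\gen{H,B}$ consists of the pl sets with $R+\rec R=R$. The second statement is the characterisation of Jeroslow and Lowe~\cite{JL}.
\end{remark}

\section{Axiomatising the Intermediate Props}\label{sec:positive}

We now show that every prop of \cref{thm:class} other than $\gen B$ is finitely axiomatisable. We already know this for $\gen H$ and $\gen{H,X}$. Let $\Gamma$ be one of the other eleven listed sets of generators. Auxiliary members of $\gen\Gamma$, such as $B$, $I$ or $T^?$, abbreviate fixed formulas.

A \emph{law} is a valid sequent of size at most $k$. The sequents invoked below have finitely many shapes, up to their scalars, and we fix $k$ large enough to cover them and the axioms of $\IHpoly$. Let $V\neq0$ be a model of all laws. We must show that $V$ is correct.

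\subsection{Limited Elements}

In this subsection $X\notin\Gamma$. If $H\in\Gamma$, put $V^+=H^V$. Then $V$ is an ordered space, correct for $\{H\}$.

If $I\in\Gamma$, put $V^+=\bigcup_r rI^V$. We have the laws $\top\vdash I(0)$ and
\begin{align*}
I(x)&\vdash I(1-x), & I(x/r)\wedge I(y/r')&\vdash I\bigl((x+y)/(r+r')\bigr),\\
I(x/r)\wedge I(-x/r')&\vdash x=0, & I(x/r)\wedge I\bigl((1-x)/r'\bigr)&\vdash I(x).
\end{align*}
They make $V$ an ordered space in which $I^V=\{x:0\leq x\leq1\}$ and all positive elements are limited. In this case, when we write inequalities in a law, we mean the family of laws obtained by replacing each $\ell\geq0$ with $I(\ell/r)$. The scalar is arbitrary in the premises and sufficiently large in the conclusion.

In both cases, let $A$ be the subspace of limited elements. Interpolation is a law, so $A$ is directed and has interpolation. In the remaining case $\Gamma=\{B,T\}$, put $V^+=\{0\}$ and let $A$ be the span of $B^V$.

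When $I,B\in\gen\Gamma$, the following laws hold in $A$.
\begin{align}
B(e)&\vdash0\leq e\leq1\tag{B1}\\
B(e)\wedge x\leq e\wedge x\leq1-e&\vdash x\leq0\tag{B2}\\
-1\leq x\leq1&\vdash\exists e.\ B(e)\wedge e-1\leq x\leq e\tag{B3}
\end{align}

\begin{lemma}\label{lem:limited}
Let $A$ be an ordered space of limited elements, with interpolation, that satisfies \textup{(B1)--(B3)}. Then $A$ is a vector lattice and $B^A$ is its set of components. It satisfies \textup{(D1)--(D5)} when $L(x,y)$ is read as $\inf(x,y)=0$. In particular, it is correct for $\{H,B\}$.
\end{lemma}
\begin{proof}
By (B1) and (B2), $B(e)$ implies $\inf(e,1-e)=0$. Given $-r\leq x\leq r$, (B3) yields $e\in B^A$ with $-r(1-e)\leq x\leq re$. Interpolate
\[0,\ x\ \leq\ u\ \leq\ re,\ x+r(1-e).\]
Then $\inf(u,u-x)=0$. So $A$ is a vector lattice, with $x^+=u\leq re$ and $x^-=u-x\leq r(1-e)$. If $f$ is a component, taking $x=f-(1-f)$ and $r=1$ gives $f=e$.

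Axioms (D1)--(D3) are now clear, and (D4) holds because all elements are limited. For (D5), the above applied to $x-y$ gives $x\leq re$ and $y\leq r(1-e)$. If $0\leq z\leq r'$, interpolation gives $z=u+v$ with $0\leq u\leq r'e$ and $0\leq v\leq r'(1-e)$, as required. The last claim follows from \cref{thm:diode}, since $B(e)$ is equivalent to $L(e,1-e)$. \qed
\end{proof}

Write $C_\varphi^V$ for the set of tuples in $V$ that satisfy the equations and inequalities defining $C_\varphi$.

\begin{lemma}\label{lem:split}
Let $\varphi(x)\vdash\exists y.\,\psi(x,y)$ be valid and let $\varphi(a)$ hold in $V$.
\begin{enumerate}
\item[(a)] We can write $a=q+c$ with $q$ in $A$ and $c\in C_\varphi^V$. If $S,T\notin\Gamma$, we can do so with $\varphi(q)$ true.
\item[(b)] If $\varphi$ is satisfiable in $\K$, there is $b$ with $(c,b)\in C_\psi^V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $H\in\Gamma$. Then $a$ satisfies the inequalities of $P_\varphi$. For large $r$ we have $P_\varphi=(P_\varphi\cap[-r,r]^n)+C_\varphi$, and this polyhedral identity holds in $V$. It gives $q$ and $c$, with $q$ satisfying the $H$-atoms.

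Suppose $H\notin\Gamma$. Choose a complement of $A$ in $V$ and decompose $a=q+c$ accordingly. The argument $\ell(a)$ of an $O$-, $B$- or $I$-atom lies in $A$, so $\lin\ell(c)=0$.

In both cases the $O$-, $B$- and $I$-atoms have the same arguments at $q$ as at $a$.

(b) By \cref{lem:cone}, $C_\varphi$ lies in the projection of $C_\psi$. This inclusion is polyhedral, and it is linear if $H\notin\Gamma$. So it holds in $V$. \qed
\end{proof}

\begin{theorem}\label{thm:binary}
The props $\gen I$, $\gen{I,B}$ and $\gen{H,B}$ are finitely axiomatisable. The theory $\IHpoly$ with \textup{(B1)--(B3)} is complete for $\gen{H,B}$.
\end{theorem}
\begin{proof}
The substructure $A$ is correct, by \cref{lem:fm} or \cref{lem:limited}. In the situation of \cref{lem:split}, $\varphi(q)$ holds in $A$. So $\varphi$ is satisfiable in $\K$, since otherwise $\varphi\vdash1=0$ would be valid. Also $\psi(q,y)$ holds for some $y$ in $A$. Adding $(c,b)\in C_\psi^V$ preserves each atom, so $\psi(a,y+b)$ holds. For $\{H,B\}$ we have used only $\IHpoly$ and (B1)--(B3). \qed
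\end{proof}

\subsection{Guarded Reasoning}

Suppose $B\in\gen\Gamma$. The graphs of the Boolean operations $\sqcap$ and $\sqcup$ on $\{0,1\}$ lie in $\gen B$. The laws make $B^V$ a Boolean algebra under them, with bounds $0,1$ and complement $1-e$. Let $\Omega$ be its space of ultrafilters.

Call $G\in\Gamma\cup\{O\}$ \emph{guardable} if $G^?\in\gen\Gamma$. By \cref{lem:build}, $T$ is guardable whenever it is present, and every $G$ is guardable if $X\in\Gamma$. For guardable $G$, put
\[G_p=\{x: G^?(x,e)\text{ holds in }V\text{ for some }e\in p\}.\]

\begin{lemma}\label{lem:guard}
\begin{enumerate}
\item[(a)] The set $\{p:x\in G_p\}$ is open, and it equals $\Omega$ if and only if $G(x)$ holds.
\item[(b)] Take a Boolean combination of guardable atoms that is identically true in $\K$. If $k$ is large enough in terms of its size, it is identically true in $V$ when each $G$ is read as $G_p$.
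\end{enumerate}
\end{lemma}
\begin{proof}
(a) Openness is clear. The rest follows from compactness and the laws $G(x)\dashv\vdash G^?(x,1)$ and $G^?(x,e)\wedge G^?(x,f)\vdash G^?(x,e\sqcup f)$.

(b) It suffices to treat a clause $\bigwedge_iG_i(\ell_i)\Rightarrow\bigvee_jG'_j(\ell'_j)$. Such a clause gives the law
\[\bigwedge_iG_i^?(\ell_i,e_i)\ \vdash\ \exists f.\ \bigwedge_j(G'_j)^?(\ell'_j,f_j)\ \wedge\ (e_1\sqcap e_2\sqcap\cdots)\sqsubseteq(f_1\sqcup f_2\sqcup\cdots).\]
If all the $e_i$ lie in $p$, then so does some $f_j$. \qed
\end{proof}

The next lemma recovers an order from a single open interval.

\begin{lemma}\label{lem:interval}
Let $U\subseteq V$ satisfy every clause in atoms $U(\ell)$, with at most two variables and five literals, that is true of $(-1,1)\subseteq\K$. Then $W=\bigcup_r rU$ is a subspace containing $1$. There is a linear map $f$ from $W$ onto a totally ordered space of limited elements, with $f(1)=1$ and $U=\{x\in W:|f(x)|<1\}$.
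\end{lemma}
\begin{proof}
The set $U$ is symmetric, contains $0$ and $\frac12$, and omits $-1$. It also satisfies
\begin{align*}
U(x/r)\wedge U(y/r')&\Rightarrow U\bigl((x+y)/(r+r')\bigr),\\
U(x/r)\wedge U(y/r')\wedge U\bigl((x+y)/r''-1\bigr)&\Rightarrow U(x/r-1)\vee U(y/r'-1),\\
U\bigl((1+x)/r-1\bigr)\wedge U\bigl((1-x)/r'-1\bigr)&\Rightarrow U(x).
\end{align*}
Put $D=\bigcup_r r(1+U)$. By the first clause, $W$ is a subspace and $D\subseteq W$ is closed under addition. Also $1\in D$ and $0\notin D$, so $D\cap-D=\emptyset$. By the second clause, $Q=W\setminus(-D)$ is a convex cone. Since $Q\cup-Q=W$, it totally orders $W/(Q\cap-Q)$. The quotient map $f$ has $f(x)>0$ exactly when $x\in D$. By symmetry and the third clause, $x\in U$ exactly when both $1+x$ and $1-x$ lie in $D$. \qed
\end{proof}

\begin{theorem}\label{thm:unions}
The props $\gen X$, $\gen{X,T}$, $\gen{I,X}$ and $\gen{I,X,T}$ are finitely axiomatisable.
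\end{theorem}
\begin{proof}
For each $p$ we construct a map $h_p$ onto a totally ordered space such that $G_p=h_p^{-1}(G)$ for all $G\in\Gamma\cup\{O\}$. We use \cref{lem:guard}(b) throughout.

Let $\Gamma=\{X\}$. Then $O_p$ is a subspace that omits $1$, and $(x,y)\in X_p$ exactly when $x\in O_p$ or $y\in O_p$. Give $V/O_p$ any total vector space order with $1>0$.

In the other cases, $(-1,1)$ is defined by $\neg T(x)$ or by $I((x+1)/2)\wedge x\neq1\wedge x\neq-1$. Let $U\subseteq V$ be the set so defined at $p$. \cref{lem:interval}, followed by \cref{lem:lex} with the cone $\{0\}$, gives $h_p$ with $U=h_p^{-1}((-1,1))$. Now $x=0$ is equivalent to $U(x)\wedge\neg U(x-1)\wedge\neg U(x+1)$. Likewise $X$, $I$ and $T$ are Boolean combinations of $U$-atoms. These equivalences hold at $p$, so $G_p=h_p^{-1}(G)$.

\cref{lem:guard}(a) now gives (L1) and (L2) over $A=V$. The law
\[B(e)\vdash\exists u.\ O^?(u-z,e)\wedge O^?(u,1-e)\]
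gives (L3). By \cref{lem:glue}, $V$ is correct. \qed
\end{proof}

\begin{remark}
This proof does not need the generators to be closed. For $\Gamma=\{H,X,(0,\infty)\}$, order $V/O_p$ by $H_p$ and argue in the same way. So the prop of all semilinear relations, with strict inequalities allowed, is also finitely axiomatisable.
\end{remark}

\subsection{Unlimited Elements}

The remaining sets of generators are $\{B,T\}$, $\{I,T\}$, $\{H,T\}$ and $\{H,S\}$. They impose non-convex constraints on elements that cannot be patched. We shall see that it is enough to patch a correction term in $A$.

\begin{lemma}\label{lem:Tsystem}
If $\Gamma$ is $\{B,T\}$, $\{I,T\}$ or $\{H,T\}$, then $V$ has a local system over $A$. In the first case $h_p(A)=\K$. In the other two, $h_p(A)$ is the set of limited elements of $F_p$.
\end{lemma}
\begin{proof}
By \cref{lem:guard}(b), \cref{lem:interval} applies to $U=V\setminus T_p$ and gives $W$ and $f$. We check the hypotheses of \cref{lem:lex}, which are trivial for $\{B,T\}$.

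In the other cases, the law $I(x)\wedge T^?(x/2,e)\vdash e=0$ shows that $A\subseteq W$. For $\{I,T\}$, $W$ is order-convex because $V^+\subseteq A$. For $\{H,T\}$, this follows from the law $0\leq x\leq y\wedge T^?(x,e)\vdash T^?(y,e)$. By the law $x\geq0\vdash T(1+x/r)$, a positive $x\in W$ has $f(x)\notin(-2r,0)$ for all $r$. So $f$ is positive.

We obtain positive maps $h_p$ with $T_p=h_p^{-1}(T)$. By \cref{lem:guard}(a), (L1) and (L2) hold for $T$. For $e\in p$, the laws
\[B(e)\vdash T^?(1-e\pm1,e),\qquad B(e)\wedge T^?(1-e,e')\vdash e\sqcap e'=0\]
show that $h_p(1-e)$ lies in $(-1,1)$ but in neither $(-2,0)$ nor $(0,2)$. Hence $h_p(e)$ is $1$ for $e\in p$ and $0$ for $e\notin p$. This completes (L1).

Let $\Gamma=\{B,T\}$. On $B^V$ we have the law $e=(e\sqcap e')+(e\sqcap(1-e'))$. So each $z\in A$ is $\sum_i\alpha_ie_i$, for scalars $\alpha_i$ and a finite partition of $1$ into nonzero $e_i\in B^V$. Then $h_p(z)=\alpha_i$ when $e_i\in p$. Thus $A$ is identified with the locally constant functions $\Omega\to\K$, and $B^V$ with the $\{0,1\}$-valued ones. All the remaining claims follow.

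Now take the other two cases. Let $x\geq-r$ and put $y=1+x/r\geq0$. Then $h_p(x)\geq0$ exactly when $y\in T_p$, which is an open condition. If it holds everywhere, then $T(y)$ holds, and the law $y\geq0\wedge T(y)\vdash y\geq1$ gives $x\geq0$. This proves (L2) for inequalities, and hence for $I$ and $O$.

For (L3), let $-r\leq z\leq r$ and $e\in B^V$. Interpolation gives $u$ with $-re\leq u\leq re$ and $-r(1-e)\leq z-u\leq r(1-e)$, as required.

Finally, let $h_p(x)$ be limited. By scaling, assume $|h_p(x)|<1$. We have the law
\[\top\vdash\exists v.\ -1\leq v\leq1\wedge T(x-v+1)\wedge T(x-v-1),\]
which is witnessed in $\K$ by $v=x$ if $|x|\leq1$, and by $v=-x/|x|$ otherwise. For such a $v\in A$ we have $|h_p(x-v)|<2$, so the two $T$-atoms force $h_p(x)=h_p(v)$. \qed
\end{proof}

\begin{lemma}\label{lem:Ssystem}
If $\Gamma=\{H,S\}$, then $V$ has a local system over $A$ in which $h_p(A)$ is the set of limited elements of $F_p$.
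\end{lemma}
\begin{proof}
\cref{lem:limited} and the proof of \cref{thm:diode} give a local system $(g_p)$ on the vector lattice $A$. It is indexed by the ultrafilters of $B^V$, and $g_p(e)$ is $1$ for $e\in p$ and $0$ otherwise. We extend each $g_p$ to $V$, so (L3) is inherited. We use the laws $S(s)\vdash s\geq0$ and
\begin{align}
x\geq0&\vdash\exists v,s.\ 0\leq v\leq1\wedge S(s)\wedge x=v+s,\tag{S1}\\
S(s)\wedge u\leq s\wedge u\leq1&\vdash\exists e.\ B(e)\wedge u\leq e\leq s,\tag{S2}
\end{align}
\begin{equation}
S(s)\wedge B(e)\wedge s\leq x\wedge e\leq x\wedge x\leq s+e\vdash S(x).\tag{S3}
\end{equation}

\emph{The extension.} Fix $p$. Let $N$ be the set of $x\geq0$ such that $g_p(u)\leq0$ whenever $u\in A$ and $u\leq x$. This is a convex cone. Indeed, if $x,y\geq0$, $u\leq x+y$ and $u\leq r$, then interpolation gives $u_1$ with $0,\,u-y\leq u_1\leq x,\,r$. So $u$ is the sum of $u_1\leq x$ and $u-u_1\leq y$, both in $A$. Moreover,
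\begin{equation}\label{eq:dich}
S(s)\quad\text{implies}\quad s\in N\ \text{ or }\ e\leq s\text{ for some }e\in p.
\end{equation}
For if $s\notin N$, there is $u\leq s$ in $A$ with $g_p(u)>0$. Scale it down so that $u\leq1$ and apply (S2).

On $W=A+N-N$, put $f(u+n-n')=g_p(u)$. If $u+n-n'\geq0$, then $-u\leq n$ and so $g_p(u)\geq0$. Hence $f$ is well defined and positive. Suppose $0\leq x\leq w\in W$ with $x\notin W$. For any $r$, (S1) and~\eqref{eq:dich} applied to $x/r$ give $e\in p$ with $re\leq x$. So $f(w)\geq r$ for all $r$, which is impossible. Thus $W$ is order-convex, and \cref{lem:lex} gives $h_p$, whose limited values form $h_p(A)$. Property (L1) follows from~\eqref{eq:dich}.

\emph{Inequalities.} Let $x\geq-r$ and $h_p(x)\geq0$. We claim that
\begin{equation}\label{eq:below}
\text{some }u\in A\text{ satisfies }u\leq x\text{ and }g_p(u)\geq0.
\end{equation}
Write $1+x/r=v+s$ by (S1). Take $u=r(v-1)$ if $s\in N$, and otherwise $u=r(e-1)$ with $e$ from~\eqref{eq:dich}. This proves the claim, and shows that $h_q(x)\geq0$ for $q$ near $p$.

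If $h_p(x)\geq0$ everywhere, finitely many such $u_i$ suffice to cover $\Omega$. Interpolation gives $u\in A$ with $u_i\leq u\leq x$ for all $i$. Then $g_p(u)\geq0$ everywhere, so $0\leq u\leq x$. This proves (L2) for $H$ and $O$.

\emph{The relation $S$.} Let $x$ be admissible, with $h_p(x)\in S$. For $u$ as in~\eqref{eq:below}, the element $x+u^-$ is non-negative and has the same images as $x$ near $p$. So to prove openness we may assume $x\geq0$, and write $x=v+s$ by (S1). Then $p$ lies in one of the open sets
\[\Omega_1=\{q:h_q(x)\geq1\},\qquad\Omega_0=\{q:h_q(v)=0\},\]
and $h_q(x)\in S$ on both.

If $h_p(x)\in S$ everywhere, then $x\geq0$ and these two sets cover $\Omega$. Choose $e\in B^V$ whose clopen set lies in $\Omega_1$ and has its complement in $\Omega_0$. By (L2) for $H$, we have $v\leq e\leq x$. Now (S3) gives $S(x)$. \qed
\end{proof}

\begin{theorem}\label{thm:unlimited}
The props $\gen{B,T}$, $\gen{I,T}$, $\gen{H,T}$ and $\gen{H,S}$ are finitely axiomatisable.
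\end{theorem}
\begin{proof}
Let $\varphi(x)\vdash\exists y.\,\psi(x,y)$ be valid, with $\psi=\bigwedge_iG_i(\ell_i)$, and let $\varphi(a)$ hold in $V$. By (L1) and transfer, $\varphi$ is satisfiable in $\K$. Take $q,c,b$ from \cref{lem:split}. Each argument $\ell_i(a,b)=\ell_i(q,0)+\lin{\ell_i}(c,b)$ is admissible. By \cref{lem:glue}, it remains to find, for each $p$, a tuple $z$ in $h_p(A)$ with $\psi(h_pa,h_pb+z)$.

By transfer, $\psi(h_pa,y^*)$ holds for some $y^*$ in $F_p$. Put
\[\beta_i=\ell_i(h_pa,h_pb),\qquad\lambda_i(z)=\lin{\ell_i}(0,z),\qquad\delta_i=\lambda_i(y^*-h_pb).\]
We know that $\beta_i+\delta_i\in G_i$, and we need $\beta_i+\lambda_i(z)\in G_i$. Let $J=\{i:\delta_i\in h_p(A)\}$. This set contains every $i$ with $G_i\in\{O,B,I\}$. Choose $r$ with $r\geq1+|\beta_i|$ for every limited $\beta_i$.

Suppose first that $\Gamma\neq\{B,T\}$, so that $\delta_i$ is unlimited for $i\notin J$. Consider the system
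\[\lambda_i(z)=\delta_i\quad(i\in J),\qquad\mathrm{sign}(\delta_i)\,\lambda_i(z)\geq r\quad(i\notin J).\]
Its parameters lie in $h_p(A)$, and $y^*-h_pb$ solves it in $F_p$. By transfer it has a solution $z$ in $h_p(A)$. The atoms with $i\in J$ then hold.

Let $i\notin J$, so that $G_i$ is $H$, $S$ or $T$. If $\beta_i$ is unlimited, then $\beta_i+\lambda_i(z)$ is unlimited with the same sign. For $H$ and $S$ that sign is positive, by admissibility. If $\beta_i$ is limited, then $\beta_i+\lambda_i(z)$ has absolute value at least $1$ and the same sign as $\beta_i+\delta_i\in G_i$. In either case it lies in $G_i$.

Finally let $\Gamma=\{B,T\}$, so that $h_p(A)=\K$. By transfer, the equations with $i\in J$ define a nonempty affine subspace $Y$ over $\K$. For $i\notin J$, the form $\lambda_i$ is nonconstant on $Y$, since otherwise $\delta_i\in\K$. Choose $z\in Y$ with $|\lambda_i(z)|\geq r$ for all $i\notin J$. Then $\beta_i+\lambda_i(z)\in T=G_i$ for these $i$. \qed
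\end{proof}

\section{Props with No Finite Axiomatisation}\label{sec:negative}

\subsection{Affine Relations with One Bit}

\begin{theorem}\label{thm:bit}
The prop $\gen B$ is not finitely axiomatisable.
\end{theorem}
\begin{proof}
Given $k$, take $n>2^k$. Make $\K^n$ a structure, with $1=(1,\dots,1)$ and with $B$ read as $\{0,1\}^n$. It is correct, since formulas are evaluated coordinatewise. Let $w=(1,2,\dots,n)$ and $V=\K^n/\K w$, and let $B^V$ be the image of $\{0,1\}^n$.

Suppose the premise of a valid sequent of size at most $k$ holds in $V$. Lift the arguments of its $B$-atoms to $\{0,1\}^n$. Any linear combination of these lifts and $1$ has at most $2^k$ distinct coordinates, so their span does not contain $w$. Hence some linear section $V\to\K^n$ has this span in its image. The section carries the premise to $\K^n$. The conclusion holds there, and it descends to $V$.

So $V$ satisfies all valid sequents of size at most $k$. But the valid sequent
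\[\bigwedge_{i=1}^nB(x_i)\ \wedge\ \sum_{i=1}^n i\,x_i=0\ \vdash\ x_1=0\]
fails in $V$ at the images of the unit vectors. \qed
\end{proof}

\subsection{Props with No Bounded Choice}

Suppose now that $\C$ contains neither $B$ nor $I$. By \cref{lem:unary}, every line section with at least two points is cobounded. The following lemma is a variant of the analysis of affine hulls by Jonsson and Thapper~\cite{JT}.

\begin{lemma}\label{lem:miss}
Let $R\in\C$ have affine hull $\K^N$ and be a union of cells of $\ell_1,\dots,\ell_m$. Then every hyperplane disjoint from $R$ is parallel to a hyperplane $\ell_i=0$.
\end{lemma}
\begin{proof}
Let $\sigma\subseteq R$ be a cell of maximal dimension, with affine hull $Z$. Suppose there is $y\in R\setminus Z$. If the hull of a cell of $R$ contains $y$, it cannot contain $Z$, by maximality. So we can choose $x\in\sigma$ outside all such hulls. The line through $x$ and $y$ then lies in the hull of no cell of $R$. Its section is finite with at least two points, a contradiction. Hence $\sigma$ has full dimension.

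Let $Y$ be a hyperplane parallel to none of the $\ell_i=0$. Choose $v$ along $Y$ with $\lin{\ell_i}(v)\neq0$ for every nonconstant $\ell_i$. The cell containing $x+tv$ for large $t$ does not depend on $x$. Taking $x\in\sigma$ gives an infinite, hence cobounded, line section, so this cell lies in $R$. Taking $x\in Y$ shows that $Y$ meets $R$. \qed
\end{proof}

\begin{theorem}\label{thm:wild}
An intermediate prop $\C\neq\Aff$ that contains neither $B$ nor $I$ is not finitely axiomatisable.
\end{theorem}
\begin{proof}
A non-affine member of $\C$ has a line section $U\neq\K$ with at least two points. It is cobounded, and we may assume $0\notin U$. For every $n$, the sequent
\begin{equation}\label{eq:avoid}
\top\vdash\exists y.\ \bigwedge_{i=1}^nU(y-x_i)
\end{equation}
is valid. Let $\Gamma$ be a finite set of generators of $\C$, each a union of cells of at most $m$ forms. Take a sound theory with axioms of size at most $k$. We show that it does not derive~\eqref{eq:avoid} when $n>\max(km,1)$.

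To each $R\in\C$ with affine hull $\K^N$ we associate a structure $V(R)$. Its elements are the affine forms on $\K^N$, and $G(\ell)$ holds if $\ell(z)\in G$ for all $z\in R$. Evaluation at a point of $R$ preserves all formulas.

Suppose that the premise of an axiom $\varphi(x)\vdash\exists y.\,\psi(x,y)$ holds at $a$ in $V(R)$, where $\psi$ is a conjunction of atoms. The set
\[R'=\{(z,y):z\in R,\ \psi(a(z),y)\}\]
lies in $\C$. By soundness it projects onto $R$. Choose affine coordinates on its affine hull that extend the coordinates $z$, and regard $R'$ as a subset of this space. We call $R'$ a \emph{successor} of $R$.

The inclusion $V(R)\to V(R')$ preserves formulas. The equations of $\psi$ hold identically on the hull of $R'$, and $\exists y.\,\psi(a,y)$ holds in $V(R')$. Moreover, $R'$ is a union of cells of some forms in $z$ alone together with at most $km$ further forms.

A derivation is a finite chain of steps, each of which replaces a subdiagram according to an axiom. If the diagram before a step holds at a tuple in $V(R)$, then the diagram after it holds at that tuple in $V(R')$, for some successor $R'$. Structural steps need no successor.

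Start from $R_0=\K^n$, with coordinates $x_1,\dots,x_n$. A derivation of~\eqref{eq:avoid} gives a chain of successors $R_0,\dots,R_s$ and a form $y\in V(R_s)$ such that no $y-x_i$ has a zero on $R_s$. Let $j$ be least with $y\in V(R_j)$. Since $R_s$ projects onto $R_j$, no $y-x_i$ has a zero on $R_j$.

If $j=0$, then $y-x_1$ and $y-x_2$ are both constant, which is impossible. If $j>0$, all the forms $y-x_i$ have the same nonzero coefficient on some coordinate introduced at step $j$. They therefore define $n$ pairwise non-parallel hyperplanes that miss $R_j$, and none is parallel to a hyperplane in the earlier coordinates. \cref{lem:miss} gives $n\leq km$, a contradiction. \qed
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
Over any ordered field, exactly fourteen props between $\Aff$ and $\PL$ are finitely axiomatisable:
\begin{gather*}
\Aff,\quad\gen{B,T},\quad\gen X,\quad\gen{X,T},\\
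\gen I,\quad\gen{I,B},\quad\gen{I,T},\quad\gen{I,X},\quad\gen{I,X,T},\\
\Poly,\quad\gen{H,B},\quad\gen{H,S},\quad\gen{H,T},\quad\PL.
\end{gather*}
In particular, every prop between $\Poly$ and $\PL$ is finitely axiomatisable.
\end{theorem}
\begin{proof}
The props $\Aff$ and $\Poly$ are axiomatised in~\cite{GAA,DPA}, and the other twelve in \cref{thm:diode,thm:binary,thm:unions,thm:unlimited}. By \cref{thm:class} they are distinct, and any other intermediate prop either is $\gen B$ or contains neither $B$ nor $I$. These are excluded by \cref{thm:bit,thm:wild}. \qed
\end{proof}

We have given short lists of axioms only for $\PL$ and $\gen{H,B}$. For the other new cases the axioms are the laws used in the proofs, and we have not tried to minimise them. The classification assumes closed relations and the constant $1$, and we make no claim about the larger families obtained by dropping either assumption.

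\end{document}
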